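\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}

\title{Base point freeness on central slope Kronecker moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ample generator of the Picard group of the Kronecker moduli spaces $K^{(m)}_{d,kd\pm1}$ has no base points. Thus the corresponding null cones are defined by determinants of the least possible degree. This follows from a base point freeness theorem for arbitrary acyclic quivers, whose proof uses an uncertainty principle in the generic division algebra.
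\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kronecker moduli space $K^{(m)}_{d,e}$ parametrizes semistable $m$-tuples of linear maps $\C^d\to\C^e$ up to base change. Suppose that $d$ and $e$ are coprime and that the space has positive dimension. It is then a Fano manifold whose Picard group has an ample generator $H$; see \cite{FRS}. The sections of $H^\ell$ are the $\SL_d\times\SL_e$-invariant polynomials of degree $\ell de$, and there are no invariants in other degrees. Much is known about the topology of these spaces. In particular, Astruc, Chapoton, Martinez and Reineke \cite{ACMR} study the spaces $K^{(m)}_{d,kd\pm1}$ and determine their motives in the central slope case $k=1$.

Their projective geometry is less well understood. The first question is which powers of $H$ are base point free, that is, in which degree the invariants detect semistability. Derksen and Makam showed that $\ell\geq de-1$ is sufficient, see \cite[Corollary 5.6]{DM}, and effective bounds for general quivers are given in \cite{DM2,BDFHMT}. For $d=e$, the invariants of lowest degree are in general not enough, because commutative and non-commutative rank differ. We show that they are enough for all the spaces $K^{(m)}_{d,kd\pm1}$.

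\begin{theorem}\label{intro}
Let $d,e,\ell$ be positive integers with $\ell e\equiv\pm1\bmod d$. For every semistable tuple $f_1,\ldots,f_m\colon\C^d\to\C^e$, there are matrices $X_1,\ldots,X_m$ of size $\ell d\times\ell e$ such that
$$\det\left(X_1\otimes f_1+\cdots+X_m\otimes f_m\right)\neq0.$$
In particular, $H$ itself is base point free on $K^{(m)}_{d,kd\pm1}$, for all $m$, $d$ and $k$.
\end{theorem}

For $e\equiv\pm1\bmod d$, this lowers the degree bound for the null cone from $de(de-1)$ to the optimal value $de$. For arbitrary coprime $d,e$ with $d\geq2$, it gives a base point free power $H^\ell$ with $\ell\leq d/2$. We do not decide whether $H$ is base point free for all coprime $d,e$, nor whether it is very ample.

Theorem~\ref{intro} is derived from Theorem~\ref{main}, which holds for every acyclic quiver. It says that, for a slope function $\Theta/\kappa$ and a dimension vector ${\bf d}$ with $\Theta({\bf d})=\pm1$, the natural polarization of the moduli space is base point free without passing to any power. This also covers framed moduli spaces of all slopes. The closest earlier result is the theorem of Brivio and Verra \cite{BV} that the theta divisor is base point free on the moduli space of stable bundles on a curve with fixed determinant of degree one. Theorem~\ref{main} is its counterpart for quivers.

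The proof considers the kernel of the generic matrix whose determinant should not vanish. We delete $n=\kappa({\bf d})$ columns, so that the remaining matrix is defined over the generic division algebra of degree $n$. A congruence for degrees shows that the projection of the kernel to the deleted coordinates does not depend on the entries of the deleted columns. An uncertainty principle in the division algebra then yields a subrepresentation that does not depend on any variables, and this subrepresentation destabilizes. Division algebras were brought into the subject through the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, which concerns divisibility of ranks. Here they are also used to control how kernels move.

Section~\ref{sec2} fixes notation and states the general theorem. The uncertainty principle is proved in Section~\ref{sec3} and applied to kernels and cokernels in Section~\ref{sec4}. The proof is completed in Section~\ref{sec5}. Section~\ref{sec6} specializes to Kronecker moduli, framed moduli and configurations of flags.

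\section{Recollections on semi-invariants}\label{sec2}

\subsection{Quiver notation}
We work over $\C$. Let $Q$ be a finite acyclic quiver with vertex set $Q_0$. A representation $V$ consists of finite-dimensional spaces $V_i$ and of maps $V_w\colon V_i\to V_j$ for all paths $w\colon i\to j$. Paths of length zero are always included. An integral linear form on dimension vectors is written $\sigma=\sum_i\sigma_i{\bf i}^*$, and $\sigma(V)$ denotes its value on the dimension vector of $V$.

A representation $V$ is $\sigma$-semistable if $\sigma(V)=0$ and $\sigma(U)\leq0$ for all subrepresentations $U\subset V$. A semi-invariant of weight $\sigma$ is a polynomial function on the space of representations of dimension vector ${\bf d}$ which is multiplied by $\prod_i\det(g_i)^{-\sigma_i}$ under the base change $(g_i)_i$. By \cite{King}, a representation is $\sigma$-semistable if and only if it is not a zero of some semi-invariant whose weight is a positive multiple of $\sigma$.

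We call $\sigma$ \emph{base point free} for ${\bf d}$ if the semi-invariants of weight $\sigma$ itself have no common zero among the $\sigma$-semistable representations of dimension vector ${\bf d}$.

\subsection{Determinants}\label{dets}
For $p,q\in\mathbb{N}^{Q_0}$, let
$$\mathbb{X}(p,q)=\bigoplus_{w\colon i\to j}\Hom\left(\C^{p_i},\C^{q_j}\right),$$
where the sum runs over all paths. A point $X=(X_w)_w$ and a representation $V$ define a linear map
$$V(X)=\sum_wX_w\otimes V_w\colon\ \bigoplus_i\C^{p_i}\otimes V_i\longrightarrow\bigoplus_j\C^{q_j}\otimes V_j.$$
If $\sigma_i=p_i-q_i$ for all $i$ and $\sigma({\bf d})=0$, then $V\mapsto\det V(X)$ is a semi-invariant of weight $\sigma$. Such determinants span all semi-invariants; see \cite{DW,DZ,SV}.

\subsection{The general theorem}
We can now state the main result.

\begin{theorem}\label{main}
Let ${\bf d}$ be a dimension vector, and let $\Theta,\kappa$ be integral linear forms with $\Theta({\bf d})=\pm1$ and $\kappa({\bf d})>0$. Assume that $\kappa_i\geq0$ for all $i$, and that $\kappa_i>0$ whenever $\Theta({\bf d})\Theta_i<0$. Then
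$$\sigma=\kappa({\bf d})\,\Theta-\Theta({\bf d})\,\kappa$$
is base point free for ${\bf d}$.
\end{theorem}

The assumptions on $\kappa$ hold if all $\kappa_i$ are positive. In that case, $\sigma$-semistability is semistability for the slope function $\Theta/\kappa$.

Dualizing representations replaces $Q$ by its opposite and $(\Theta,\kappa,\sigma)$ by $(-\Theta,\kappa,-\sigma)$. It therefore suffices to treat one sign. Until the end of Section~\ref{sec5}, we assume and write
$$\Theta({\bf d})=-1,\qquad n=\kappa({\bf d}),\qquad\sigma=n\Theta+\kappa,\qquad J=\{j\in Q_0:\kappa_j>0\}.$$
Then $J$ contains all vertices $j$ with $\Theta_j>0$, and $d_j\leq n$ for all $j\in J$.

\section{Generic matrices}\label{sec3}

Let $G_1,\ldots,G_r$, with $r\geq2$, be $n\times n$ matrices with independent indeterminate entries, and let $L$ be the field generated over $\C$ by these entries. Let $Z=L^{\PGL_n}$ be the field of invariants for simultaneous conjugation. Let $D\subset M_n(L)$ be the algebra of $\PGL_n$-equivariant rational maps $M_n(\C)^r\dashrightarrow M_n(\C)$. It contains all $G_\nu$. By theorems of Amitsur and Procesi, $D$ is a division algebra with centre $Z$, and
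$$D\otimes_ZL=M_n(L);$$
see \cite[Chapter 14]{Saltman}. In particular, $\dim_ZD=n^2$ and $D\otimes_ZD^{\rm op}=\End_Z(D)$.

We say that $\Phi\in\End_Z(D)$ has \emph{length at most $k$} if it can be written as
$$\Phi(x)=\sum_{l=1}^k\alpha_lx\beta_l\qquad\text{with }\alpha_l,\beta_l\in D.$$
A non-zero operator cannot have both small length and small rank. The proof is a covering argument of the kind used for the uncertainty principle in finite groups.

\begin{lemma}\label{uncertainty}
If $\Phi\neq0$ has length at most $k$, then $k\cdot\dim_Z\Im\Phi\geq n^2$.
\end{lemma}

\begin{proof}
We view $\End_Z(D)$ as a right $D$-vector space via $(\Psi\cdot c)(x)=\Psi(cx)$. For $c\in D$, the operator $c\Phi\colon x\mapsto c\,\Phi(x)$ lies in the span of the $k$ operators $x\mapsto x\beta_l$. Hence there are $c_1,\ldots,c_k\in D$ such that every $c\Phi$ lies in the span of $c_1\Phi,\ldots,c_k\Phi$. Taking images, we find
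$$c\Im\Phi\subset c_1\Im\Phi+\cdots+c_k\Im\Phi\qquad\text{for all }c\in D.$$
Since $D$ is a division algebra and $\Im\Phi\neq0$, the right-hand side is all of $D$.
\end{proof}

For an index $\nu$ and an element $x=(x_{ab})\in D$, we define a derivation of $L$ by
$$\partial_{\nu,x}=\sum_{a,b}x_{ab}\frac{\partial}{\partial(G_\nu)_{ab}},$$
and we apply it to matrices entry by entry. It is $\PGL_n$-invariant, so it preserves $Z$ and $D$. It depends $Z$-linearly on $x$, sends $G_\nu$ to $x$, and kills the other generic matrices. For a finite-dimensional complex vector space $W$, it acts on $Z\otimes W$ and $D\otimes W$ through the first factor. Unadorned tensor products are taken over $\C$.

\begin{lemma}\label{constant}
A $Z$-subspace of $Z\otimes W$ which is stable under all $\partial_{\nu,x}$ is defined over $\C$.
\end{lemma}

\begin{proof}
Choose a basis of the subspace in reduced echelon form with respect to a basis of $W$. A derivative of a basis vector lies in the subspace and vanishes in all pivot positions, so it is zero. Since $D$ spans $M_n(L)$ over $L$, the $\partial_{\nu,x}$ span all $\C$-linear derivations of $L$. Thus the basis vectors have constant entries.
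\end{proof}

\section{Kernels and cokernels over the division algebra}\label{sec4}

Write $\Theta=\Theta^+-\Theta^-$ with $\Theta^{\pm}_i=\max(\pm\Theta_i,0)$. Let $(a_s)_s$ be a list of vertices in which each $i$ occurs $\Theta_i^+$ times, and let $(b_t)_t$ be a list in which each $i$ occurs $\Theta_i^-$ times. All $a_s$ belong to $J$. We form $D$ from one generic matrix $G_{t,s,w}$ for each $t$, $s$ and each path $w\colon a_s\to b_t$, together with two further generic matrices, which only ensure $r\geq2$.

For a representation $W$ of $Q$, we obtain a map of right $D$-vector spaces
$$M_W\colon\bigoplus_sD\otimes W_{a_s}\longrightarrow\bigoplus_tD\otimes W_{b_t},\qquad(M_W\phi)_t=\sum_{s,w}\left(G_{t,s,w}\otimes W_w\right)\phi_s.$$
Counting dimensions gives
\begin{equation}\label{index}
\dim_D\Ker M_W-\dim_D\Coker M_W=\Theta(W).
\end{equation}
A $D$-linear form $\psi$ on the target of $M_W$ is given by $Z$-linear maps $\psi_t\colon Z\otimes W_{b_t}\to D$. It sends $y\otimes v$ in the $t$-th summand to $\psi_t(v)y$. We call $\psi$ a \emph{cokernel form} if $\psi M_W=0$.

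For $j\in J$, we define two $Z$-subspaces of $Z\otimes W_j$:
\begin{itemize}
\item $S_j(W)$ is the smallest subspace such that $\phi_s\in D\otimes_ZS_j(W)$ for all $\phi\in\Ker M_W$ and all $s$ with $a_s=j$.
\item $T_j(W)$ consists of all $v$ such that $\psi_t(W_wv)=0$ for all cokernel forms $\psi$, all $t$ and all paths $w\colon j\to b_t$.
\end{itemize}

The next proposition is the key step. Its first assertion is the usual first-order condition at a point of maximal rank in a space of matrices; compare \cite{FR}. The second assertion is where Lemma~\ref{uncertainty} is needed.

\begin{proposition}\label{rigid}
Assume that $\dim W_j\leq n$ for all $j\in J$. Then $S_j(W)\subset T_j(W)$ for all $j\in J$, and both subspaces are defined over $\C$.
\end{proposition}

\begin{proof}
We omit $W$ from the notation. Fix the index $\nu$ of a generic matrix, and write $\partial_x=\partial_{\nu,x}$. Let $\xi$ be any vector in the source of $M$, and let $\eta$ be any $D$-linear form on its target. If $\nu=(t,s,w)$ and $\xi_s=\sum_l\beta_l\otimes v_l$ with $\beta_l\in D$ and $v_l\in Z\otimes W_{a_s}$, then
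\begin{equation}\label{length}
\eta\,(\partial_xM)\,\xi=\sum_l\eta_t(W_wv_l)\,x\,\beta_l.
\end{equation}
For the two additional indices $\nu$, we have $\partial_xM=0$. As $\dim W_{a_s}\leq n$, the operator $x\mapsto\eta(\partial_xM)\xi$ always has length at most $n$. By Lemma~\ref{uncertainty}, we conclude:
\begin{equation}\label{dichotomy}
\text{if $x\mapsto\eta\,(\partial_xM)\,\xi$ has rank less than $n$ over $Z$, then it is zero.}
\end{equation}

\emph{The inclusion.} Let $\phi\in\Ker M$, and let $\psi$ be a cokernel form. Differentiating $M\phi=0$ and applying $\psi$ gives $\psi(\partial_xM)\phi=0$. Write $\phi_s=\sum_l\beta_l\otimes v_l$ with the $\beta_l$ linearly independent over $Z$. By \eqref{length} and the equality $D\otimes_ZD^{\rm op}=\End_Z(D)$, we get $\psi_t(W_wv_l)=0$ for all $l$, $t$ and $w$. The vectors $v_l$ arising in this way span the spaces $S_j$. Thus $S_j\subset T_j$.

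\emph{The space $S_j$.} Let $0\neq\lambda\in Z\otimes W_j^*$ annihilate $S_j$, and let $a_s=j$. The $D$-linear form $\xi\mapsto\lambda(\xi_s)$ vanishes on $\Ker M$, so it equals $\eta M$ for some form $\eta$. For $\phi\in\Ker M$, we differentiate $\lambda(\phi_s)=0$ and $M\phi=0$, and find
$$(\partial_x\lambda)(\phi_s)=-\eta M\,\partial_x\phi=\eta\,(\partial_xM)\,\phi.$$
The left-hand side lies in the image of the $Z$-linear map $Z\otimes W_j^*\to D$, $\mu\mapsto\mu(\phi_s)$. This map kills $\lambda$, so its rank is less than $n$. By \eqref{dichotomy}, we have $(\partial_x\lambda)(\phi_s)=0$. Hence the annihilator of $S_j$ is stable under all $\partial_{\nu,x}$, and Lemma~\ref{constant} applies.

\emph{The space $T_j$.} Let $0\neq v\in T_j$, and let $w\colon j\to b_t$ be a path. The vector $W_wv$, placed in the $t$-th summand of the target, is killed by all cokernel forms. It therefore equals $M\xi$ for some $\xi$. For a cokernel form $\psi$, we differentiate $\psi_t(W_wv)=0$ and $\psi M=0$, and find
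$$\psi_t(W_w\,\partial_xv)=-(\partial_x\psi)M\xi=\psi\,(\partial_xM)\,\xi.$$
The left-hand side lies in the image of $\psi_tW_w\colon Z\otimes W_j\to D$. This map kills $v$, so its rank is less than $n$. By \eqref{dichotomy}, we have $\partial_xv\in T_j$, and Lemma~\ref{constant} applies again.
\end{proof}

Since $S_j(W)$ and $T_j(W)$ come from subspaces of $W_j$, they generate subrepresentations of $W$, on which we can test semistability.

\begin{corollary}\label{ST}
Let $V$ be $\sigma$-semistable of dimension vector ${\bf d}$. Then $M_V$ is injective, its cokernel is one-dimensional over $D$, and $T_j(V)=0$ for all $j\in J$.
\end{corollary}

\begin{proof}
Proposition~\ref{rigid} applies to $V$ and to all its subrepresentations and quotients. Semistability means that
\begin{equation}\label{sst}
n\,\Theta(U)\leq-\kappa(U)\leq0\qquad\text{for all }U\subset V.
\end{equation}

Let $U\subset V$ be generated by the spaces $S_j(V)$. Then $\Ker M_U=\Ker M_V$, so
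$$S_j(V)=S_j(U)\subset T_j(U).$$
Each $U_{b_t}$ is spanned by images of these spaces along paths. Hence every cokernel form for $U$ is zero, and $M_U$ is surjective. By \eqref{index} and \eqref{sst},
$$\dim_D\Ker M_V=\Theta(U)\leq0.$$
Thus $M_V$ is injective, and its cokernel has dimension $-\Theta({\bf d})=1$.

Now let $U\subset V$ be generated by the spaces $T_j(V)$. These spaces are mapped into each other by paths between vertices of $J$, so $Z\otimes U_j=T_j(V)$ for $j\in J$. All cokernel forms for $V$ vanish on $U$. Hence $V$ and $V/U$ have the same cokernel forms, and $T_j(V/U)=0$ for all $j\in J$. By Proposition~\ref{rigid}, all $S_j(V/U)$ are zero, so $M_{V/U}$ is injective. Now \eqref{index} gives $\Theta(V/U)=-1$, that is, $\Theta(U)=0$. By \eqref{sst}, we have $\kappa(U)=0$, and therefore $U_j=0$ for all $j\in J$.
\end{proof}

\section{Proof of base point freeness}\label{sec5}

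Let $V$ be $\sigma$-semistable of dimension vector ${\bf d}$, and set
$$p_i=n\Theta_i^++\kappa_i,\qquad q_i=n\Theta_i^-.$$
Then $p_i-q_i=\sigma_i$. By Section~\ref{dets}, it suffices to show that the square matrix $V(X)$ is invertible for general $X\in\mathbb{X}(p,q)$.

We split the columns of $X$ as $X=(X',Y)$, with $X'\in\mathbb{X}(n\Theta^+,q)$ and $Y\in\mathbb{X}(\kappa,q)$. Accordingly, $V(X)=(V(X')\mid V(Y))$. The source of $V(Y)$ is the $n$-dimensional space
$$N=\bigoplus_{j\in J}\C^{\kappa_j}\otimes V_j.$$
The generic $X'$ consists of the $n\times n$ blocks $G_{t,s,w}$, and for this choice
$$V(X')=M_V\otimes_DL^n.$$
By Corollary~\ref{ST}, the map $V(X')$ is injective. Hence, for general $X$, the kernel of $V(X)$ projects isomorphically onto the subspace
$$K(X',Y)=\{v\in N:V(Y)v\in\Im V(X')\}.$$

\begin{lemma}\label{degree}
For general $(X',Y)$, the subspace $K(X',Y)$ depends only on $X'$.
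\end{lemma}

\begin{proof}
Let $h$ be its dimension. We may assume $1\leq h\leq n$. Let
$$\pi\colon\mathbb{X}(p,q)\longrightarrow\bigwedge\nolimits^h\Big(\bigoplus_i\C^{p_i}\otimes V_i\Big)$$
be the Pl\"ucker vector of the general kernel of $V(X)$, normalized to have polynomial coordinates without common factor. It is unique up to a non-zero constant. Its component $\pi_N$ in $\bigwedge^hN$ is non-zero and is a Pl\"ucker vector of $K(X',Y)$.

The group $\prod_i\GL_{p_i}\times\prod_j\GL_{q_j}$ acts on $\mathbb{X}(p,q)$ by $X_w\mapsto g'_jX_wg_i^{-1}$, and the kernel is equivariant. By uniqueness,
$$\pi\left(g'Xg^{-1}\right)=\chi(g,g')\;g\cdot\pi(X)$$
for a character
$$\chi(g,g')=\prod_i\det(g_i)^{-u_i}\prod_j\det(g_j')^{u_j'},\qquad u_i,u_j'\in\mathbb{Z}.$$
Taking all $g_i$ and $g_j'$ equal to the same scalar, which fixes $X$, we obtain
$$h=\sum_ip_iu_i-\sum_jq_ju_j'\equiv\sum_i\kappa_iu_i\pmod n.$$
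Next take $g'=1$, and let $g_i$ multiply the last $\kappa_i$ coordinates by $c\in\C^*$. This gives
$$\pi_N\left(X',c^{-1}Y\right)=c^{\,h-\sum_i\kappa_iu_i}\,\pi_N(X',Y).$$
Thus $\pi_N$ is homogeneous in $Y$, and its degree $\delta=\sum_i\kappa_iu_i-h$ is divisible by $n$.

On the other hand, choose a maximal set of generically independent rows of $V(X)$. By Cramer's rule, their maximal minors form, up to signs, a Pl\"ucker vector of the kernel. The coordinate indexed by a set of $h$ columns is the minor omitting these columns. This vector is a non-zero polynomial multiple of $\pi$. Its coordinates in $\bigwedge^hN$ involve exactly $n-h$ columns of $V(Y)$, so they have degree $n-h$ in $Y$. Therefore $0\leq\delta\leq n-h<n$, which forces $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X'$ be generic. By Lemma~\ref{degree}, the space $K(X',Y)$ for general $Y$ is a subspace $K\subset L\otimes N$ independent of $Y$. By linearity, $V(Y)K\subset\Im V(X')$ for every $Y$.

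Let $\psi$ be a non-zero cokernel form for $V$. By Corollary~\ref{ST}, every cokernel form is a left multiple of $\psi$. We extend each $\psi_t$ to an $L$-linear map $L\otimes V_{b_t}\to M_n(L)$. The map
$$\bigoplus_tL^n\otimes V_{b_t}\longrightarrow L^n,\qquad y\otimes v\longmapsto\psi_t(v)y,$$
vanishes on $\Im V(X')$, and hence on $V(Y)K$.

Take a vector of $K$, and let $v\in L\otimes V_j$ be its component in one of the summands $V_j$ of $N$. Fix $t$ and a path $w\colon j\to b_t$. Choose $Y$ to be zero, except that $Y_w$ has an arbitrary vector $y\in\C^n$ in the row block $t$ and in the column belonging to $v$. We find $\psi_t(V_wv)y=0$ for all $y$. Thus $\psi_t(V_wv)=0$ for all $t$ and $w$.

As $D\otimes_ZL=M_n(L)$, this says that $v\in L\otimes_ZT_j(V)$, which is zero by Corollary~\ref{ST}. Hence $K=0$, and $\det V(X)\neq0$ for general $X$.
\end{proof}

\section{Kronecker moduli and further examples}\label{sec6}

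\subsection{Kronecker moduli}
Let $Q$ have two vertices $i,j$ and $m$ arrows $i\to j$, and let ${\bf d}=d{\bf i}+e{\bf j}$. The line bundle $H$ corresponds to the weight $e{\bf i}^*-d{\bf j}^*$.

\begin{proof}[Proof of Theorem~\ref{intro}]
The determinants in the statement span the semi-invariants of weight $\ell(e{\bf i}^*-d{\bf j}^*)$, by \cite{DW,DZ,SV}. So we have to show that this weight is base point free.

If $\ell e=kd+1$, take $\Theta=k{\bf i}^*-\ell{\bf j}^*$ and $\kappa={\bf i}^*$. Then $\Theta({\bf d})=-1$ and
$$\sigma=d\,\Theta+\kappa=\ell\left(e{\bf i}^*-d{\bf j}^*\right),$$
so Theorem~\ref{main} applies.

Now let $\ell e\equiv-1\bmod d$, where we may assume $d\geq2$. We use the reflection duality of Kronecker moduli; see \cite[Section 4]{ACMR}. For a semistable representation, the map $V_i\otimes\C^m\to V_j$ is surjective, and so $e<md$ by coprimality. The representation defines a point of the Grassmannian $\Gr^e(V_i\otimes\C^m)$ of $e$-dimensional quotients. The semi-invariants of weight $\ell(e{\bf i}^*-d{\bf j}^*)$ are the $\SL(V_i)$-invariant sections of $\mathcal{O}(\ell d)$ on this Grassmannian. The isomorphism
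$$\Gr^e(V_i\otimes\C^m)\simeq\Gr^{md-e}(V_i^*\otimes\C^m)$$
is $\SL(V_i)$-equivariant and preserves $\mathcal{O}(1)$. We can therefore replace $e$ by $md-e$, and we are back in the first case.
\end{proof}

\begin{corollary}
If $e\equiv\pm1\bmod d$, the ring of $\SL_d\times\SL_e$-invariants of $m$-tuples of maps $\C^d\to\C^e$ has a homogeneous system of parameters in degree $de$. The linear system $|H|$ defines a finite morphism from $K^{(m)}_{d,e}$ to projective space, and its general member is smooth.
\end{corollary}

\begin{proof}
By Theorem~\ref{intro}, the invariants of degree $de$ define the null cone. By Hilbert's theorem, the invariant ring is finite over the subring they generate. The claims follow from Noether normalization, the ampleness of $H$, and Bertini's theorem.
\end{proof}

The conclusion fails for $d=e$. A basis of the skew-symmetric $3\times3$ matrices defines a stable representation $W$ of dimension vector $(3,3)$ at which all invariants of lowest degree vanish.

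Such representations do occur inside the spaces covered by the theorem. Let $E$ be the simple representation at $j$. Two linearly independent classes in the six-dimensional space $\Ext^1(W,E)$ define an extension
$$0\longrightarrow E\longrightarrow V\longrightarrow W\oplus W\longrightarrow0.$$
It does not split over any copy of $W$, so $V$ is stable and gives a point of $K^{(3)}_{6,7}$. No linear combination of the three maps of $V$ is injective. Nevertheless, by Theorem~\ref{intro}, a section of $H$ is non-zero at this point.

\subsection{Framed moduli spaces}
Let $Q$, ${\bf d}\neq0$ and $\Theta$ be arbitrary with $\Theta({\bf d})=0$. The framed moduli spaces of \cite{ER} are obtained by adding a vertex $0$ of dimension one, together with arrows from $0$ to $Q$. In the normalization of \cite[Section 2.4]{ACMR}, their stability is
$$\widehat\Theta=C\Theta-\kappa+\kappa({\bf d})\,{\bf 0}^*,$$
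where $\kappa_i>0$ for all $i\in Q_0$ and $\kappa({\bf d})<C\gcd(\Theta)$.

\begin{corollary}
If $\kappa({\bf d})$ divides $C$, then $\widehat\Theta$ is base point free for ${\bf d}+{\bf 0}$.
\end{corollary}

\begin{proof}
Extend $\Theta$ and $\kappa$ by zero to the new vertex, and put $\Theta'=(C/\kappa({\bf d}))\Theta+{\bf 0}^*$. Then $\Theta'({\bf d}+{\bf 0})=1$ and $\widehat\Theta=\kappa({\bf d})\Theta'-\kappa$. As $\Theta'_0>0$, Theorem~\ref{main} applies.
\end{proof}

\subsection{Configurations of flags}
Let $F$ be a product of partial flag varieties of $\C^n$, with tautological subbundles $\mathcal{F}_i$ of ranks $d_i$. Consider the ample line bundle $\mathcal{L}=\bigotimes_i(\det\mathcal{F}_i)^{-w_i}$ for positive integers $w_i$. If $\sum_iw_id_i$ is coprime to $n$, the action of the centre of $\SL_n$ shows that $\mathcal{L}^k$ has no non-zero invariant sections for $0<k<n$.

\begin{corollary}
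If $\sum_iw_id_i\equiv\pm1\bmod n$, the $\SL_n$-invariant sections of $\mathcal{L}^n$ have no common zero on the semistable locus of $F$.
\end{corollary}

\begin{proof}
Replacing all subspaces by their annihilators if necessary, we can assume $\sum_iw_id_i=kn+1$. Points of $F$ are given by representations with injective maps of a star-shaped quiver, whose arms point to a central vertex $c$ of dimension $n$. Take $\Theta=\sum_iw_i{\bf i}^*-k{\bf c}^*$ and $\kappa={\bf c}^*$, so that $\Theta({\bf d})=1$ and $\sigma=n\Theta-\kappa$. For every $\ell\geq1$, the semi-invariants of weight $\ell\sigma$ are the invariant sections of $\mathcal{L}^{\ell n}$. The claim follows from Theorem~\ref{main}.
\end{proof}

\end{document}
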